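\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A short proof of the $0.231$ bound for completion of partial Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial Latin square of order $n$ is an $n\times n$ array in which some cells hold one of $n$ symbols, with no symbol repeated in a row or column. Daykin and H\"aggkvist conjectured that the empty cells can be filled to give a Latin square whenever no row, column or symbol is used more than $n/4$ times. Allsop, Bowtell, Lesgourgues and Petrova recently proved this for large $n$ with $0.231n$ in place of $n/4$, as a consequence of a theorem on fractional triangle decompositions of tripartite graphs. We give a short proof of their theorem, with a slightly better constant. It uses a minimum-weight family of disjoint cycles and three explicit rules for weighting triangles. It needs no discharging and no computer calculation.
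\end{abstract}

\section{Introduction}

A \emph{partial Latin square} of order $n$ is an $n\times n$ array in which each cell is empty or holds a symbol from $\{1,\dots,n\}$, and no row or column repeats a symbol. It is a \emph{Latin square} if no cell is empty, and it is \emph{completable} if filling its empty cells can produce a Latin square. In 1983, Daykin and H\"aggkvist~\cite{DH} conjectured that a partial Latin square is completable as long as each row, column and symbol is used at most $n/4$ times. A construction of Wanless~\cite{W} shows that no larger constant is possible.

The problem is usually studied in terms of graphs. Regard the rows, columns and symbols as the three parts of $K_{n,n,n}$. The filled cells are then edge-disjoint triangles, and a completion is a \emph{$K_3$-decomposition} of the remaining graph, that is, a partition of its edges into triangles. A spanning subgraph $G$ of $K_{n,n,n}$ is \emph{$K_3$-divisible} if each vertex $v$ has equally many neighbours in the two parts not containing it. We denote this common number by $d(v)$, and write $\hat\delta(G):=\min_v d(v)$ for the \emph{minimum partite-degree}. Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT} stated the following strengthening of the Daykin--H\"aggkvist conjecture for large $n$.

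\begin{conj}\label{conj:main}
For large $n$, every $K_3$-divisible spanning subgraph $G$ of $K_{n,n,n}$ with $\hat\delta(G)\geq 3n/4$ has a $K_3$-decomposition.
\end{conj}

A \emph{fractional $K_3$-decomposition} of $G$ gives its triangles non-negative weights so that the triangles through any edge have total weight $1$. Let $\hat\delta^*_f$ be the infimum of those $c$ for which, when $n$ is large, every $K_3$-divisible spanning subgraph $G$ of $K_{n,n,n}$ with $\hat\delta(G)\geq cn$ has one. The asymptotic form of Conjecture~\ref{conj:main} reduces to bounding this number.

\begin{thm}[{\cite[Corollary 1.6]{BKLOT}}]\label{thm:BKLOT}
For every $\varepsilon>0$ and all large $n$, every $K_3$-divisible spanning subgraph $G$ of $K_{n,n,n}$ with $\hat\delta(G)\geq(\hat\delta^*_f+\varepsilon)n$ has a $K_3$-decomposition.
\end{thm}

Bowditch and Dukes~\cite{BD} showed that $\hat\delta^*_f\leq0.96$, and Yu and Feng~\cite{YF} lowered this to $0.92$. Two independent advances followed. He and Cheng~\cite{HC} reached $0.8$ with a short routing argument, which they note stops at that value. Allsop, Bowtell, Lesgourgues and Petrova~\cite{ABLP} proved that, for some $\eta>0$ and every $n$, minimum partite-degree $(0.769-\eta)n$ suffices. Their proof adapts the discharging method with which Delcourt and Postle~\cite{DP} settled the Nash-Williams conjecture. It first balances an edge-weighting by norm minimisation and network flows. It then discharges according to a tuned function of the local degrees, and ends with a two-variable optimisation whose last cases are verified by computer.

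We give a short proof of the theorem of~\cite{ABLP}, with $\eta=0.0004$. The only outside results it uses are Farkas' lemma and Birkhoff's theorem on doubly stochastic matrices.

\begin{thm}\label{thm:main}
For every positive integer $n$, each $K_3$-divisible spanning subgraph $G$ of $K_{n,n,n}$ with $\hat\delta(G)\geq0.7686n$ has a fractional $K_3$-decomposition. In particular, $\hat\delta^*_f<0.769$.
\end{thm}

Deleting the triangles of a partial Latin square from $K_{n,n,n}$ leaves a $K_3$-divisible graph. So Theorem~\ref{thm:BKLOT}, with $\varepsilon=0.0004$, recovers the completion result of~\cite{ABLP}.

\begin{cor}
For large $n$, a partial Latin square of order $n$ is completable if no row, column or symbol is used more than $0.231n$ times.
\end{cor}

\paragraph{Organisation:} Section~\ref{sec:overview} describes the strategy and what it owes to earlier work. Section~\ref{sec:packings} reduces the problem to finding a triangle-weighting that satisfies two families of inequalities. Section~\ref{sec:weights} constructs this weighting and proves Theorem~\ref{thm:main}. In Section~\ref{sec:future} we improve the constant to $23/30$ and discuss the remaining gap.

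\section{Proof overview}\label{sec:overview}

From now on, $G$ is a $K_3$-divisible spanning subgraph of $K_{n,n,n}$ with parts $V_1,V_2,V_3$. For an edge-weighting $\phi:E(G)\to\mathbb R$ and a subgraph $H$, let $\phi(H)$ be the sum of $\phi$ over the edges of $H$. Farkas' lemma~\cite{F}, applied to the edge--triangle incidence matrix, reads as follows.

\begin{lem}[Farkas' lemma]\label{lem:farkas}
The graph $G$ has a fractional $K_3$-decomposition if and only if $\phi(G)\geq0$ for every edge-weighting $\phi$ that satisfies $\phi(T)\geq0$ for all triangles $T$.
\end{lem}

A \emph{cycle packing} is a subgraph $M$ of $G$ in which every vertex has exactly one neighbour in each of the two other parts. Thus $M$ consists of disjoint cycles that visit the parts in cyclic order. It need not be spanning, and it may be empty. A \emph{triangle-weighting} $\omega$ gives each triangle of $G$ a non-negative weight. We write $\omega(e)$ and $\omega(v)$ for the total weight of the triangles containing the edge $e$ and the vertex $v$, respectively.

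Given $\phi$, we take a cycle packing $M$ of least weight. Its minimality shows that $\phi(G)\geq0$ as soon as some triangle-weighting has $\omega(e)\leq1$ for the edges outside $M$ and $\omega(v)\geq d(v)$ for the vertices of $M$. The edges of $M$ may carry any weight, so it is natural to use the triangles through them. If $M$ is spanning, giving each such triangle weight $1/2$ for each of its edges in $M$ already works when $\hat\delta(G)\geq3n/4$. The rest of the construction makes up for the vertices that $M$ misses.

The use of Lemma~\ref{lem:farkas} for this type of problem goes back to Garaschuk~\cite{G}, and it is the first step in each of~\cite{DP,ABLP,HC}. The closest argument to ours is that of He and Cheng~\cite{HC}. We take from them the idea of choosing a minimum-weight matching and allowing only its edges to be overloaded. They use a perfect matching between two of the parts, and must cover every edge at the third part exactly once. Our packing runs through all three parts and may omit vertices, which leaves only inequalities to check. It is also related to the balancing step of~\cite{ABLP}: the graph of red edges found there has least weight among all $K_3$-divisible subgraphs, whereas we minimise over those with partite-degrees at most one.

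\section{Minimum cycle packings}\label{sec:packings}

Birkhoff's theorem~\cite{B} states that a non-negative square matrix whose row and column sums all equal $1$ is a convex combination of permutation matrices. It gives the following reduction.

\begin{prop}\label{prop:reduction}
Suppose that for every cycle packing $M$ of $G$ there is a triangle-weighting $\omega$ with
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\omega(e)\leq1$ for every $e\in E(G)\setminus E(M)$, and
\item $\omega(v)\geq d(v)$ for every $v\in V(M)$.
\end{enumerate}
Then $G$ has a fractional $K_3$-decomposition.
\end{prop}

\begin{proof}
Let $\phi$ be an edge-weighting with $\phi(T)\geq0$ for all triangles $T$. Choose a cycle packing $M$ that minimises $\phi(M)$, and let $\omega$ satisfy (i) and (ii). For small $\varepsilon>0$, define
\[
\mu(e):=\mathbf 1_{E(M)}(e)+\varepsilon\bigl(1-\omega(e)\bigr)\qquad\text{for }e\in E(G).
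\]
A triangle containing $v$ has exactly one edge from $v$ to each of the other parts. Hence the sum of $\mu$ over the edges from $v$ to either of these parts is
\[
\mu_v:=\mathbf 1_{V(M)}(v)+\varepsilon\bigl(d(v)-\omega(v)\bigr).
\]
If $\varepsilon$ is small enough, then (i) gives $\mu(e)\geq0$ for all $e$, and (ii) gives $\mu_v\leq1$ for all $v$.

Orient the edges of $G$ in the direction $V_1\to V_2\to V_3\to V_1$. Consider the matrix indexed by $V(G)$ with entry $\mu(uv)$ in position $(u,v)$ for each arc $u\to v$, entry $1-\mu_v$ in position $(v,v)$, and zeros elsewhere. It is non-negative and its row and column sums are $1$, so it is a convex combination of permutation matrices. Each permutation that occurs moves vertices only along arcs, and the arcs it uses form a cycle packing. So $\mu$ is a convex combination of indicator functions of cycle packings, and the choice of $M$ gives
\[
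\phi(M)\leq\sum_e\mu(e)\phi(e)=\phi(M)+\varepsilon\Bigl(\phi(G)-\sum_T\omega(T)\phi(T)\Bigr).
\]
Thus $\phi(G)\geq\sum_T\omega(T)\phi(T)\geq0$, and Lemma~\ref{lem:farkas} applies.
\end{proof}

\section{Weighting the triangles}\label{sec:weights}

Let $q>0$ be a real number such that every vertex has at most $q$ non-neighbours in each of the two parts not containing it. Fix a cycle packing $M$, and put $W:=V(M)$ and $U:=V(G)\setminus W$.

For an edge $vx$ of $G$, the \emph{third part} is the part containing neither $v$ nor $x$. If $v\in W$, then $v$ has a unique $M$-neighbour in the third part. We say that $vx$ is \emph{closed at $v$} if this neighbour is adjacent to $x$, and \emph{open at $v$} otherwise. For $v\in W$, let
\begin{align*}
S(v)&:=\{z\in U: vz\text{ is an edge that is open at }v\},\\
R(v)&:=\{r\in W: vr\text{ is an edge that is open at }r\}.
\end{align*}

\begin{lem}\label{lem:open}
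Let $v$ be a vertex and let $X,Y$ be the two parts not containing it.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item The number of $x\in W\cap X$ for which $vx$ is an edge open at $x$ is at most the number of non-neighbours of $v$ in $W\cap Y$.
\item If $v\in W$, then $|R(v)\cap X|\leq q$ and $|S(v)\cap X|\leq q$.
\end{enumerate}
\end{lem}

\begin{proof}
The vertices $x$ in (a) have distinct $M$-neighbours in $Y$, and none of these is adjacent to $v$. This proves (a) and the first bound in (b). For the second, no vertex of $S(v)\cap X$ is adjacent to the $M$-neighbour of $v$ in $Y$.
\end{proof}

For $v\in W$ and $z\in S(v)$, let $m(v,z)$ be the number of vertices of $S(v)$ that lie in the third part of $vz$ and are not adjacent to $z$. Clearly $m(v,z)\leq q$.

\begin{definition}\label{def:weights}
Let $\omega$ be the triangle-weighting obtained from the zero weighting by making all of the following additions. A triangle may receive several of them.
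\begin{enumerate}[label=(\Alph*),itemsep=2pt]
\item For each edge $ab$ of $M$ and each common neighbour $x$ of $a$ and $b$, add to $abx$ the weight $1/2$ if $x\in W$, and the weight $7/8$ if $x\in U$.
\item For each $v\in W$ and each edge $zz'$ with $z,z'\in S(v)$, add $1/(2q)$ to $vzz'$.
\item For each $v\in W$ and each edge $zr$ with $z\in S(v)$ and $r\in R(v)$, add $m(v,z)/(2q^2)$ to $vzr$.
\end{enumerate}
In (B) and (C) we call $v$ the \emph{centre} of the addition.
\end{definition}

Rule (A) puts no weight on an edge $vz$ with $z\in S(v)$, and rule (B) uses pairs of these free edges. When non-edges at $z$ prevent this, rule (C) takes over. It is affordable because a vertex with many non-neighbours in $U$ has few in $W$, and so serves few centres.

\begin{prop}\label{prop:edges}
Every edge $e\in E(G)\setminus E(M)$ satisfies $\omega(e)\leq1$.
\end{prop}

\begin{proof}
Triangles weighted by (B) have exactly one vertex in $W$, those weighted by (C) have exactly two, and those weighted by (A) have at least two. There are three cases.

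\smallskip\noindent\textbf{Case 1: $e=zz'$ with $z,z'\in U$.}
Only (B) contributes. The centre $v$ lies in the third part and $zv$ is open at $v$, so Lemma~\ref{lem:open}(a) allows at most $q$ centres. Hence $\omega(e)\leq1/2$.

\smallskip\noindent\textbf{Case 2: $e=vr$ with $v,r\in W$.}
Charge to the end $r$ the additions of type (A) whose edge of $M$ contains $r$, and the additions of type (C) with centre $v$. Charge to $v$ symmetrically. Since $e\notin E(M)$, this accounts for all of $\omega(e)$. If $e$ is closed at $r$, then $r$ is charged exactly $1/2$, all from (A). If $e$ is open at $r$, then only (C) is charged to $r$. By Lemma~\ref{lem:open}(b) there are at most $q$ such additions, each of size at most $1/(2q)$. So each end is charged at most $1/2$.

\smallskip\noindent\textbf{Case 3: $e=yz$ with $y\in W$ and $z\in U$.}
First consider additions of type (C) with a centre $v\neq y$. Let $j$ be the number of non-neighbours of $z$ that lie in $U$ and in the same part as $y$. Then $m(v,z)\leq j$, and Lemma~\ref{lem:open}(a) allows at most $q-j$ centres $v$. These additions total at most
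\[
\frac{j(q-j)}{2q^2}\leq\frac18.
\]
Every other addition is of type (A) or has centre $y$. If $e$ is closed at $y$, there is just one, of size $7/8$. If $e$ is open at $y$, there is none of type (A). Writing $m:=m(y,z)$, Lemma~\ref{lem:open}(b) shows that those of types (B) and (C) total at most
\[
(q-m)\cdot\frac1{2q}+q\cdot\frac{m}{2q^2}=\frac12.
\]
In both situations $\omega(e)\leq1$.
\end{proof}

\begin{prop}\label{prop:vertices}
If $v\in W$ and $d(v)\geq3.32q$, then $\omega(v)\geq d(v)$.
\end{prop}

\begin{proof}
Write $d:=d(v)$, and let $X,Y$ be the parts not containing $v$. Put $S_X:=S(v)\cap X$ and $R_X:=R(v)\cap X$, and similarly for $Y$. Define $\alpha$ and $\beta$ by
\[
|S_X|+|R_X|=(1+\alpha)q,\qquad |S_Y|+|R_Y|=(1+\beta)q,
\]
naming the parts so that $\beta\leq\alpha$. By Lemma~\ref{lem:open}(b), we have $\alpha\leq1$, $|S_X|\geq\alpha q$ and $|S_Y|\geq\beta q$.

\smallskip\noindent\textbf{Rule (A).}
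Let $\ell$ be the number of edges of $M$ with both ends adjacent to $v$. Let $c_X$ be the number of $z\in U\cap X$ for which $vz$ is an edge closed at $v$, and define $c_Y$ likewise. A neighbour of $v$ in $W\cap X$ either lies on one of these $\ell$ edges or belongs to $R_X$. A neighbour in $U\cap X$ either is counted by $c_X$ or belongs to $S_X$. The same holds in $Y$, so
\[
\ell+c_X=d-(1+\alpha)q,\qquad \ell+c_Y=d-(1+\beta)q.
\]
Each of the two edges of $M$ at $v$ lies in at least $d-q$ triangles. Among the triangles on these two edges, $c_X+c_Y$ have their third vertex in $U$. Therefore (A) contributes to $\omega(v)$ at least
\begin{align}
(d-q)+\frac38(c_X+c_Y)+\frac\ell2
&\geq(d-q)+\frac18(\ell+c_X)+\frac38(\ell+c_Y)\notag\\
&=d+\frac{d-3q}{2}-\frac{\alpha+3\beta}{8}\,q.\label{eq:A}
\end{align}
As $(d-3q)/2\geq0.16q$ and $\alpha\leq1$, this is at least $d$ when $\beta\leq0$. So assume that $0<\beta\leq\alpha\leq1$.

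\smallskip\noindent\textbf{Rules (B) and (C).}
We count only additions with centre $v$, and share them among the vertices of $S(v)$. An addition of type (B) is split equally between $z$ and $z'$, and one of type (C) goes entirely to $z$.

Let $z\in S_X$ and $m:=m(v,z)$. Then $z$ has $|S_Y|-m$ neighbours in $S_Y$, and at most $q-m$ non-neighbours in $R_Y$. It thus has at least $k:=\max\{0,|R_Y|-q+m\}$ neighbours in $R_Y$, and $k\leq m$ because $|R_Y|\leq q$. Using $t^2/2\geq t/4-1/32$ with $t=k/q$, we see that the share of $z$ is at least
\begin{equation}\label{eq:share}
\frac{|S_Y|-m}{4q}+\frac{k^2}{2q^2}\geq\frac{|S_Y|-m+k}{4q}-\frac1{32}\geq\frac\beta4-\frac1{32}.
\end{equation}
Shares are non-negative and $|S_X|\geq\alpha q$, so the shares in $S_X$ total at least $\alpha q(\beta/4-1/32)$. In the same way, those in $S_Y$ total at least $\beta q(\alpha/4-1/32)$. Adding these to~\eqref{eq:A} gives
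\[
\omega(v)-d\geq\frac q{32}\bigl(5.12-5\alpha-13\beta+16\alpha\beta\bigr).
\]
The bracket is linear in $\beta$, so it suffices to check the ends of the interval $[0,\alpha]$. At $\beta=0$ it equals $5.12-5\alpha>0$, and at $\beta=\alpha$ it equals $(4\alpha-2.25)^2+0.0575>0$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q:=0.2314n$. Every vertex $v$ has at most $q$ non-neighbours in each other part, and $d(v)\geq0.7686n\geq3.32q$. For any cycle packing $M$, Propositions~\ref{prop:edges} and~\ref{prop:vertices} show that the weighting of Definition~\ref{def:weights} satisfies conditions (i) and (ii) of Proposition~\ref{prop:reduction}. Hence $G$ has a fractional $K_3$-decomposition.
\end{proof}

\section{Future work}\label{sec:future}

The weights in Definition~\ref{def:weights} were chosen to keep the arithmetic short. Changing one of them gives a better constant, and with Theorem~\ref{thm:BKLOT} it raises the completion bound from $0.231n$ to $0.233n$.

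\begin{prop}
Theorem~\ref{thm:main} remains true with $23n/30$ in place of $0.7686n$.
\end{prop}

\begin{proof}
Take $q:=7n/30$ and use the weight $2/(3q)$ in rule (B). In Proposition~\ref{prop:edges}, the bounds $1/2$ in Cases 1 and 3 become $2/3$, which is still small enough. In Proposition~\ref{prop:vertices} we now have $(d-3q)/2\geq q/7$, so~\eqref{eq:A} again settles the case $\beta\leq0$. Since $t^2/2\geq t/3-1/18$, the bound~\eqref{eq:share} becomes $\beta/3-1/18$. For $0<\beta\leq\alpha\leq1$ we obtain
\[
\frac{\omega(v)-d}{q}\geq\frac17-\frac{\alpha+3\beta}{8}+\alpha\max\Bigl\{0,\frac\beta3-\frac1{18}\Bigr\}+\beta\Bigl(\frac\alpha3-\frac1{18}\Bigr).
\]
The right-hand side is piecewise linear in $\beta$, with its only break at $1/6$. At $\beta=0$, $\beta=1/6$ and $\beta=\alpha$ it is at least $\frac17-\frac18$, $\frac17-\frac{61}{432}$ and $\frac17-\frac{121}{864}$, respectively. All three are positive.
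\end{proof}

Proposition~\ref{prop:reduction} loses nothing, since a fractional $K_3$-decomposition satisfies (i) and (ii) for every $M$. Moreover, if $M$ is spanning, then every $S(v)$ is empty and $\alpha,\beta\leq0$, so~\eqref{eq:A} gives $\omega(v)\geq d(v)$ as soon as $d(v)\geq3q$. This is exactly the conjectured degree $3n/4$. The asymptotic form of Conjecture~\ref{conj:main} would therefore follow from a more efficient treatment of the vertices outside $M$. We do not know how to achieve this.

\end{document}
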